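\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathbb F_2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
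\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\crit}{cr}
\setlist[enumerate]{leftmargin=*,itemsep=4pt}
\title[Brake geodesics on reversible Finsler spheres]{Infinitely many brake geodesics on reversible Finsler spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C22; Secondary 37J46, 55N91, 58E10}
\keywords{Brake orbits, symmetric closed geodesics, Finsler spheres, equivariant Morse theory, Smith theory}

\begin{document}
\begin{abstract}
We prove that a reversible Finsler metric on a sphere of dimension at least two has infinitely many geometrically distinct brake geodesics for every nontrivial isometric involution with fixed points. This includes all Riemannian metrics with such a symmetry, and no curvature, index or nondegeneracy assumption is needed. In particular, the multiplicity conjecture of Liu and Xie for Finsler spheres holds for all reversible metrics. When the brake geodesics are strongly nondegenerate, the reciprocals of their prime lengths have divergent sum. The proofs use a uniform filling estimate for cycles of paths and Smith theory for the length filtration.
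\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and conjectures}

This paper concerns closed geodesics that are reversed by an involution. We show that a reversible Finsler sphere, and in particular a Riemannian sphere, has infinitely many of them as soon as the involution is a nontrivial isometry with a fixed point.

Let $M$ be a closed connected manifold, and let $\sigma\ne\Id$ be a smooth involution of $M$ with $\Fix(\sigma)\ne\varnothing$. In the terminology of \cite{Kim,LX}, a Finsler metric $F$ is \emph{real} with respect to $\sigma$ if
\[
 F\bigl(\sigma(q),-D\sigma(v)\bigr)=F(q,v)\qquad\bigl((q,v)\in TM\bigr).
\]
It is \emph{reversible} if $F(q,-v)=F(q,v)$. Thus a reversible metric is real exactly when $\sigma$ is an isometry.

A \emph{$\sigma$-brake geodesic} is a nonconstant closed geodesic that can be parametrized so that $c(-t)=\sigma(c(t))$. Such geodesics are also known as symmetric closed geodesics, and they correspond to the brake Reeb orbits on the unit cosphere bundle. A closed geodesic is \emph{prime} if it is not a multiple cover. It is \emph{strongly nondegenerate} if no eigenvalue of its linearized Poincar\'e map is a root of unity. Two prime closed geodesics are \emph{distinct} if they do not differ by a time shift, and \emph{geometrically distinct} if they have different images.

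The multiplicity problem for brake orbits goes back to Seifert; see \cite{LZ} for its history. Liu and Xie \cite{LX} recently proposed a lower bound for the number of brake orbits on any real prequantization bundle. For spheres it takes the following form.

\begin{conjecture}[{\cite[Conjecture~2]{LX}}]\label{conj}
Let $\sigma$ be an orthogonal involution of $S^{n+1}$, $n\ge1$, with $\Fix(\sigma)=S^d$ and $0\le d\le n$. Every Finsler metric that is real with respect to $\sigma$ has at least $2\min\{d,n-d\}+2$ distinct prime $\sigma$-brake geodesics.
\end{conjecture}

One brake geodesic always exists, for instance by the chord theorem of Bro\'ci\'c, Cant, and Shelukhin \cite{BCS}. For $n\ge2$, Liu and Xie \cite[Theorem~1.5]{LX} obtained the conjectured bound under three hypotheses: the flag curvature is pinched, the prime brake geodesics are strongly nondegenerate, and, if $0<d<n$, the metric is invariant under the antipodal map. For a reversible metric and $d=n$, a theorem of Corona \cite{Corona} yields $n+1$ geometrically distinct brake geodesics, as explained in \cite[Section~1.1]{LX}. For $d=0$, Serre's theorem \cite{Serre} gives infinitely many geodesic segments between the two fixed points, but these might all run along one brake geodesic.

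On $S^2$, global surfaces of section give more. Kang \cite{Kang} found infinitely many brake geodesics for Riemannian metrics with a reflection symmetry when there is an invariant Birkhoff annulus that is a global surface of section. Kim \cite{Kim} showed that suitably pinched real Finsler metrics have either two or infinitely many. In higher dimensions, the lower bounds known to us are all finite.

Without symmetry, a recent preprint of OpenAI \cite{OAI} shows that every Riemannian sphere has infinitely many closed geodesics. Chen, Deng, and Zhang \cite{CDZ} extend this to projective spaces. These results do not produce brake geodesics, since the geodesics they find could lie in $\Fix(\sigma)$ or be exchanged in pairs by $\sigma$. Brake geodesics also differ from the invariant geodesics of Grove \cite{Grove}, along which the isometry acts by a translation.

\subsection{Main results}

Homology and cohomology have coefficients in $\F$ throughout.

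\begin{theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $n+1\ge2$ whose universal cover is compact and has the $\F$-homology of $S^{n+1}$. Let $\sigma\ne\Id$ be a smooth involution of $M$ with $\Fix(\sigma)\ne\varnothing$. Then every reversible Finsler metric on $M$ that is real with respect to $\sigma$ has infinitely many geometrically distinct prime $\sigma$-brake geodesics.
\end{theorem}

The involution need not be linear, and $M$ may be an exotic sphere or a spherical space form. For the standard sphere we obtain the following.

\begin{corollary}
Conjecture~\ref{conj} holds for all reversible Finsler metrics, for all $n$ and $d$. No reversible metric attains the bound in the conjecture.
\end{corollary}

Under the nondegeneracy hypothesis of \cite{LX}, the same method gives a growth estimate.

\begin{theorem}\label{thm:growth}
In the setting of Theorem~\ref{thm:main}, suppose that all prime $\sigma$-brake geodesics are strongly nondegenerate. Then
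\[
 \sum_c\frac1{\ell(c)}=\infty,
\]
where $c$ runs over the geometrically distinct prime $\sigma$-brake geodesics and $\ell(c)$ is the length of $c$.
\end{theorem}

\begin{remark}
Reversibility cannot be dropped. The Katok--Ziller metrics in \cite[Example~4.3]{LX} are real, can be chosen arbitrarily close to the round metric, and have only $2\min\{d,n-d\}+2$ prime brake geodesics. We do not settle Conjecture~\ref{conj} for non-reversible metrics.
\end{remark}

\subsection{Outline of the proofs}

Put $N=\Fix(\sigma)$. Brake geodesics give the critical points of the energy on the space $X$ of paths from $N$ to $N$. For every real metric, the involution $(\rho\gamma)(t)=\sigma(\gamma(1-t))$ preserves length. Its fixed set is a copy of $X$ in which all lengths are doubled. For a reversible metric, $\sigma$ gives a second symmetry of $X$, which acts freely on the nonconstant critical points.

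Using both symmetries, we build from $X$ a space $Y$ with an involution whose fixed set is again a copy of $Y$ with doubled lengths. Let $T(a)$ count the homology classes of $\{\ell<a\}\subset Y$ that vanish in $Y$. Such classes already vanish below length $a+C$, with $C$ independent of $a$ and of the degree. Hence $T$ is bounded if there are finitely many brake geodesics. On the other hand, $T(2a)\ge T(a)$, and the inequality is strict on a set that meets every sufficiently long interval. These two facts are incompatible.

This scheme is the one introduced for free loop spaces in \cite{OAI}. In particular, the function $T$, the doubling inequality, and the use of a cup product to make it strict come from there. Earlier combinations of a Smith inequality with a bound on the lifetime of homology classes are due to Shelukhin \cite{Shelukhin} and to \c Cineli, Ginzburg, and G\"urel \cite{CGG}. Our proof of the filling estimate is a bordism version of the two-parameter cutting argument in \cite{CDZ}, which follows \cite{OAI} and builds on \cite{GH,HR}. No result of the preprints cited here is used as an input.

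Two steps require new arguments. First, the doubling inequality in \cite{OAI} uses the action of $O(2)$ on loops, whereas $X$ carries no circle action. We use the transfer identity in Proposition~\ref{prop:round}(ii) instead. Second, the bound on $T$ in \cite{OAI} needs a separate index analysis of equivariant classes. We avoid it by truncating the Borel construction of $\sigma$ at a fixed finite stage. Proposition~\ref{prop:round}(iii) ensures that the transfer identity survives the truncation. As a result, no estimate for the Morse indices of the given metric is needed.

\section{Preliminaries}

In Sections~2 and~3, we let $M$, $\sigma$ and $F$ be as in Theorem~\ref{thm:main}, and we assume that $M$ is simply connected. By Smith's theorem \cite[Chapter~III]{Bredon}, the closed submanifold $N=\Fix(\sigma)$ has the $\F$-homology of a sphere $S^d$. Thus either $d=0$ and $N$ consists of two points, or $N$ is connected of dimension $d\in\{1,\ldots,n\}$.

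\subsection{Path spaces and chords}\label{subsec:paths}

For $A,B\subset M$, let $P(A,B)$ be the space of $H^1$ paths $\gamma:[0,1]\to M$ from $A$ to $B$. Length and energy are
\[
 \ell(\gamma)=\int_0^1F(\gamma,\dot\gamma)\,dt,\qquad
 E(\gamma)=\int_0^1F(\gamma,\dot\gamma)^2\,dt\ge\ell(\gamma)^2.
\]
Concatenations $\gamma*\gamma'$ and restrictions $\gamma|_{[s,t]}$ are reparametrized linearly on $[0,1]$. For a space $W$ with a length function, we write $W^a=\{\ell<a\}\subset W$.

Put $X=P(N,N)$, and identify $N$ with the set of constant paths. The commuting involutions
\[
 (\sigma\gamma)(t)=\sigma(\gamma(t)),\qquad(\rho\gamma)(t)=\sigma(\gamma(1-t))
\]
generate a group $G\cong\Z_2\times\Z_2$ that preserves $\ell$ and $E$. The map
\begin{equation}\label{eq:double}
 X\longrightarrow\Fix(\rho),\qquad\gamma\longmapsto\gamma*\rho\gamma,
\end{equation}
is a homeomorphism. It commutes with $\sigma$, is the identity on $N$, and doubles lengths.

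We use the standard approximation by broken geodesics; see \cite[Section~16]{Milnor} and, for Finsler metrics, \cite{Shen}. Given $a>0$ and a sufficiently large integer $m$, let $\Pi_m(a)$ consist of the paths in $X$ with $E<a^2$ that are minimizing geodesics on each interval $[i/m,(i+1)/m]$. Through its vertices, this \emph{polygon model} is an open subset of $N\times M^{m-1}\times N$, on which $G$ acts smoothly. It is a deformation retract of $\{E<a^2\}$, by a deformation that increases neither $E$ nor $\ell$. The function $E:\Pi_m(a)\to[0,a^2)$ is proper and of class $C^1$. It has the same critical points as $E$ on $\{E<a^2\}$, and is smooth near the nonconstant ones. These statements, and the next lemma, also hold for the spaces $P(p,q)$.

\begin{lemma}\label{lem:length}
The inclusion $\{E<a^2\}\subset X^a$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Consider a disk in $X^a$ with boundary in $\{E<a^2\}$. Since $E$ is bounded on it, we may deform it into polygons with $m$ edges without increasing $E$ or $\ell$. If the edges have lengths $\ell_i$ and are traversed in times $t_i$, the energy is $\sum\ell_i^2/t_i$. This is a convex function of $(t_i)$. Move $t_i$ linearly from $1/m$ to $(\ell_i+\varepsilon)/(\ell+m\varepsilon)$. The length does not change, and the final energy is at most $\ell(\ell+m\varepsilon)$. For small $\varepsilon>0$, this is less than $a^2$ on the whole disk. By convexity, the boundary stays in $\{E<a^2\}$.
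\end{proof}

A \emph{chord} is a nonconstant critical point of $E$ on $X$. Thus it is a geodesic $x$ whose momentum annihilates $TN$ at both endpoints. The Legendre transform is odd and $\sigma$-equivariant, so this condition means that $D\sigma(\dot x)=-\dot x$ at both endpoints. In particular,
\begin{equation}\label{eq:free}
 \sigma x\ne x\quad\text{for every chord }x.
\end{equation}
The extension of $x$ to a geodesic $\hat x:\R\to M$ satisfies $\hat x(-t)=\sigma(\hat x(t))=\hat x(2-t)$. Hence $\hat x$ is a brake geodesic of period $2$. We call $x$ \emph{prime} if $2$ is the least period. The \emph{iterates} of $x$ are the chords $x^k(t)=\hat x(kt)$, $k\ge1$, of length $k\ell(x)$. Every chord is an iterate of a unique prime chord.

Two closed geodesics with the same image share an arc, so they differ by an affine change of parameter. If a brake geodesic is symmetric about two times $t_0$ and $t_1$, then $2(t_1-t_0)$ is a period. It follows that the image of a prime brake geodesic $c$ carries exactly four prime chords, two for each orientation. Each has length $\ell(c)/2$.

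\subsection{Critical groups}\label{subsec:critical}

We shall work under the following condition, which holds whenever the conclusion of one of the two theorems fails.
\begin{enumerate}[label=\textup{(D)},ref=D]
\item\label{D} For every $a>0$, only finitely many chords have length less than $a$.
\end{enumerate}

Assume \eqref{D}. The \emph{critical group} of a chord $x$ is
\[
 C^*(x)=H^*\bigl(\{E<E(x)\}\cup\{x\},\{E<E(x)\}\bigr).
\]
It is finite-dimensional, and it can be computed in any neighborhood of $x$ in a polygon model. Morse theory on these models \cite[Chapter~I]{Chang}, together with Lemma~\ref{lem:length}, gives the following facts.
\begin{enumerate}[label=\textup{(M\arabic*)},ref=M\arabic*]
\item\label{M1} The inclusion $N\subset X^a$ is a homology isomorphism for small $a>0$. So is $X^a\subset X^b$ if $0<a<b$ and no chord has length in $[a,b)$.
\item\label{M2} Suppose that $c$ is the only length of a chord in $[c,b)$, and let $\mathcal C$ be the set of chords of length $c$. Then the inclusion
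\[
 \bigl(\{E<c^2\}\cup\mathcal C,\{E<c^2\}\bigr)\longrightarrow(X^b,X^c)
\]
is a homology isomorphism.
\end{enumerate}

The next lemma is the analogue for chords of a result of Gromoll and Meyer \cite{GMb}.

\begin{lemma}\label{lem:GM}
Assume \eqref{D}, and let $x$ be a prime chord. Then $\sup_k\dim C^*(x^k)<\infty$. If $\hat x$ is strongly nondegenerate, then $\dim C^*(x^k)=1$ for all $k$.
\end{lemma}

\begin{proof}
Let $Q$ be the monodromy of the Jacobi equation along $\hat x|_{[0,2]}$. Let $D\ge1$ be a common multiple of the orders of its eigenvalues that are roots of unity. Fix $k$, and put $r=\gcd(k,D)$. Then $\ker(Q^k-\Id)=\ker(Q^r-\Id)$, so every $2k$-periodic Jacobi field is $2r$-periodic.

For large $m$, consider closed polygons with vertices near $\hat x(i/m)$, where $i\in\Z/2km\Z$. The exponential map of a $\sigma$-invariant Riemannian metric identifies them with a neighborhood of $0$ in the Euclidean space $V=\bigoplus_iT_{\hat x(i/m)}M$. The sum $\mathcal E$ of the squared edge lengths is smooth near $0$. It is invariant under the orthogonal maps
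\[
 (Rv)_i=D\sigma(v_{-i}),\qquad(Sv)_i=v_{i+2rm}.
\]
The kernel of its Hessian corresponds to the $2k$-periodic Jacobi fields, and is therefore fixed pointwise by $S$.

Up to positive factors, the restrictions of $\mathcal E$ to $V_1=\Fix(R)$ and $V_2=\Fix(R)\cap\Fix(S)$ are the energy functions of polygon models near $x^k$ and $x^r$. By invariance, $\nabla\mathcal E$ is tangent to $V_1$ and to $V_2$. The two restricted Hessians thus have the same kernel $V_0\subset V_2$.

For small $v\in V_0$, the condition $\nabla\mathcal E(v+g(v))\in V_0$ has a unique small solution $g(v)\in V_1\cap V_0^\perp$. It can also be solved in $V_2\cap V_0^\perp$, so the two solutions agree. Both restrictions therefore have the same reduced function $v\mapsto\mathcal E(v+g(v))$. The shifting theorem \cite{GMa} states that the critical group of an isolated critical point is that of the reduced function, up to a shift of degree. Hence $\dim C^*(x^k)=\dim C^*(x^r)$, and $r$ takes finitely many values.

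If $\hat x$ is strongly nondegenerate, the periodic Jacobi fields are the multiples of its velocity, on which $R$ acts by $-1$. Then $V_0=0$, and $x^k$ is a nondegenerate critical point.
\end{proof}

\subsection{Equivariant cohomology}

We write $H^*_\Gamma$ for Borel cohomology with respect to a finite group $\Gamma$. When $\Gamma$ is generated by one involution, we use that involution as the subscript.

Let $\Gamma'\subset\Gamma$ be the kernel of a nontrivial character $u\in H^1(B\Gamma)$. For a $\Gamma$-pair there is an exact Gysin sequence
\begin{equation}\label{eq:gysin}
 \cdots\longrightarrow H_\Gamma^{i-1}\xrightarrow{\ u\ }H_\Gamma^i
 \xrightarrow{\ \res\ }H_{\Gamma'}^i\xrightarrow{\ \tr\ }H_\Gamma^i
 \xrightarrow{\ u\ }H_\Gamma^{i+1}\longrightarrow\cdots.
\end{equation}
The transfer satisfies $\tr(\eta\cdot\res\xi)=\tr(\eta)\,\xi$, and $\res\circ\tr=1+g^*$ for $g\notin\Gamma'$.

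We also use the localization theorem \cite[Chapter~VII]{Bredon}. Let $\tau$ be a smooth involution of a finite-dimensional manifold $W$, and let $W_0\subset\Fix(\tau)$ be a closed submanifold. Then the restriction map
\begin{equation}\label{eq:localization}
 H_\tau^*(W,W_0)\longrightarrow H_\tau^*(\Fix(\tau),W_0)=H^*(\Fix(\tau),W_0)[u]
\end{equation}
is an isomorphism in degrees greater than $\dim W$.

\subsection{Comparison with a linear involution}

\begin{lemma}\label{lem:linear}
There are an orthogonal involution of $S^{n+1}$ with fixed set $S^d$ and a smooth equivariant map $f:M\to S^{n+1}$ such that the induced maps
\[
 N\to S^d,\qquad P(p,q)\to P(f(p),f(q)),\qquad X\to P(S^d,S^d)
\]
are homology isomorphisms, for all $p,q\in M$.
\end{lemma}

\begin{proof}
Choose $o\in N$. Let $f:M\to T_oM\cup\{\infty\}=S^{n+1}$ collapse the complement of a small invariant ball about $o$, smoothly and equivariantly. Both $f$ and $f|_N$ are homology isomorphisms. Since $M$ and $S^{n+1}$ are simply connected, the comparison theorem for the path fibrations shows that the second map is a homology isomorphism. The fibration $X\to N\times N$ is the restriction of a fibration over $M\times M$, so its homology local system is trivial. The same holds on the sphere, and the Serre spectral sequence gives the last assertion.
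\end{proof}

The map $X\to P(S^d,S^d)$ is $G$-equivariant, so it also induces isomorphisms in Borel cohomology. Cohomological statements that do not involve the length filtration can therefore be checked on the round sphere. In particular, the Pontryagin algebra $H_*(P(o,o))$ is a polynomial algebra on a class of degree $n$, and $H^*(P(p,q))$ is a divided power algebra on a class of degree $n$.

\section{Auxiliary results}

\subsection{Filling cycles of paths}\label{subsec:filling}

Fix $o\in M$. For $k\ge0$, let $c_k$ be the infimum of the numbers $a$ such that the generator of $H_{kn}(P(o,o))$ comes from $P(o,o)^a$. Concatenation gives
\begin{equation}\label{eq:subadditive}
 c_{k+1}\le c_k+c_1.
\end{equation}
Moreover, $c_k\to\infty$, because each sublevel has the homology of a finite-dimensional manifold.

We call two spaces with length functions \emph{boundedly equivalent} if they are homotopy equivalent through maps and homotopies that raise length by at most a constant. Attaching minimizing geodesics at the endpoints shows that all the spaces $P(p,q)$ are boundedly equivalent. Put $C_0=2\diam M+1$. For all $p,q$, the generator of $H_{kn}(P(p,q))$ then comes from $P(p,q)^{c_k+C_0}$, but not from $P(p,q)^{c_k-C_0}$.

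By Thom's theorem \cite{Thom}, every $\F$-homology class of a space is the image of the fundamental class of a closed smooth manifold. After an approximation, every class in $P(p,q)^a$ is thus represented by a \emph{smooth family}. By this we mean a smooth map $(y,t)\mapsto\beta_y(t)$ from $B\times[0,1]$ to $M$, with $B$ a closed manifold and $\beta_y\in P(p,q)^a$.

\begin{lemma}\label{lem:cut}
Let $p,q_0,q_1\in M$ be distinct. Let $\beta:B\times[0,1]\to M$ be a smooth family that represents the generator of $H_{(k+1)n}(P(q_0,q_1))$ and is transverse to $p$. Then the map
\[
 \beta^{-1}(p)\longrightarrow P(p,q_1),\qquad(y,t)\longmapsto\beta_y|_{[t,1]},
\]
represents the generator of $H_{kn}(P(p,q_1))$. In particular, $c_k\le c_{k+1}+2C_0$.
\end{lemma}

\begin{proof}
Put $\mathcal P=P(M,q_1)$ and $\mathcal P'=P(M\setminus\{p\},q_1)$. The same formula maps $B\times[0,1]$ to $\mathcal P$ and defines a class $\zeta\in H_{(k+1)n+1}(\mathcal P,\mathcal P')$. The Thom isomorphism of the fiber $P(p,q_1)\subset\mathcal P$ sends $\zeta$ to the class in the statement. It suffices to show that $\zeta\ne0$.

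The map is constant on $B\times\{1\}$, so $\partial\zeta$ is the image of $[\beta]$ in $H_*(\mathcal P')$. The base of the fibration $\mathcal P'\to M\setminus\{p\}$ is $\F$-acyclic, and its homology local system is trivial. Hence the inclusion of the fiber $P(q_0,q_1)$ is a homology isomorphism, and $\partial\zeta\ne0$.

For the last assertion, choose $\beta$ with lengths less than $c_{k+1}+C_0$.
\end{proof}

\begin{proposition}\label{prop:filling}
For $p,q\in M$, there is a constant $C$ such that, for all $a$ and $j$, every class in $H_j(P(p,q)^a)$ that vanishes in $P(p,q)$ vanishes in $P(p,q)^{a+C}$.
\end{proposition}

\begin{proof}
Fix four distinct points $p_0,p_1,q_0,q_1$. By bounded equivalence, we may assume that $(p,q)=(p_0,p_1)$. Let $z$ be a class as in the statement, and choose $k$ with
\[
 kn\le j<(k+1)n.
\]
Represent $z$ by a smooth family $\alpha:A\times[0,1]\to M$. Represent the generator of $H_{(k+1)n}(P(q_0,q_1))$ by a smooth family $\beta:B\times[0,1]\to M$ with lengths less than $c_{k+1}+C_0$. Keeping the endpoints fixed, first perturb $\beta$ to be transverse to $p_0$ and $p_1$. Then perturb $\alpha$ to be transverse to $q_0$, $q_1$ and $\beta$. The set
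\[
 S=\{(x,s,y,t):\alpha_x(s)=\beta_y(t)\}
\]
is a compact manifold of dimension $j+kn+1$. Its boundary is the disjoint union of four closed manifolds, given by $s=0$, $s=1$, $t=0$ and $t=1$. We call them the faces of $S$.

Exchanging the final parts of the two paths defines maps
\[
 \varphi=\alpha_x|_{[0,s]}*\beta_y|_{[t,1]}:S\to P(p_0,q_1),\qquad
 \psi=\beta_y|_{[0,t]}*\alpha_x|_{[s,1]}:S\to P(q_0,p_1).
\]
They satisfy $\ell\circ\varphi+\ell\circ\psi<a+c_{k+1}+C_0$.

Put $b=c_k-C_0$. The generator of $H^{kn}(P(p_0,q_1))$ lifts to a class $\omega$ relative to $P(p_0,q_1)^b$. Cover $S$ by the open sets
\[
 U=\{\ell\circ\varphi>b-1\},\qquad V=\{\ell\circ\varphi<b\}.
\]
By \eqref{eq:subadditive}, we have $\ell\circ\psi<a+C_1$ on $U$, where $C_1=c_1+2C_0+1$. Let $\Phi$ be the composition
\[
 H_{j+kn}(S)\to H_{j+kn}(S,V)\cong H_{j+kn}(U,U\cap V)
 \xrightarrow{\varphi^*\omega\,\frown}H_j(U)
 \xrightarrow{\psi_*}H_j\bigl(P(q_0,p_1)^{a+C_1}\bigr).
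\]
The values of $\Phi$ on the fundamental classes of the four faces add up to zero. By naturality, each value can be computed within its face. We use the fact that the homology of a closed manifold relative to an open subset vanishes above the dimension of the manifold.

\emph{The face $t=0$.} This is $\alpha^{-1}(q_0)\times B$, and $\psi$ depends only on the first factor. On $U$, it therefore factors through an open subset of a manifold of dimension $j-n<j$. The contribution is zero.

\emph{The face $t=1$.} This is $\alpha^{-1}(q_1)\times B$, and $\varphi$ depends only on the first factor. That factor has dimension $j-n<kn$, so the relative class $\varphi^*\omega$ vanishes. The contribution is zero.

\emph{The face $s=1$.} This is $A\times B_1$, where $B_1=\beta^{-1}(p_1)$ has dimension $kn$. On $U$, the map $\psi$ factors through the projection onto an open set $O\subset B_1$. The contribution thus comes from a class in $H_j(O)$, and it vanishes if $j>kn$. If $j=kn$, then $H_j(O)$ injects into $H_j(B_1)$. The coefficient of our class on a component of $B_1$ is the value of the absolute class $\varphi^*\omega$ on $A\times\{\mathrm{pt}\}$. On this set, $\varphi$ is the family $\alpha$ followed by one fixed path. Since $z$ vanishes in $P(p_0,p_1)$, the coefficient is zero.

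\emph{The face $s=0$.} This is $A\times B_0$, where $B_0=\beta^{-1}(p_0)$, and $\varphi$ depends only on $B_0$. By Lemma~\ref{lem:cut}, $\varphi^*\omega$ takes the value $1$ on $[B_0]$. The cap product is therefore $[A]$ times an odd number of points of $B_0$ at which $\ell\circ\varphi>b-1$. The contribution is the sum of an odd number of classes $\eta_i*z$, where $\eta_i\in P(q_0,p_0)$ and $\ell(\eta_i)<C_1$.

We conclude that $\sum_i\eta_i*z$ vanishes in $P(q_0,p_1)^{a+C_1}$. By the compactness of the closed energy sublevels in a polygon model, $P(q_0,p_0)^{C_1}$ meets only finitely many components of $P(q_0,p_0)^{C_1+1}$. Since $M$ is simply connected, it lies in a single component of $P(q_0,p_0)^{C_2}$ for some $C_2\ge C_1$. This constant does not depend on $z$, $a$ or $j$.

Hence $\eta*z$ vanishes below length $a+C_2$, where $\eta$ is a minimizing geodesic from $q_0$ to $p_0$. Attaching the reverse of $\eta$ shows that $z$ vanishes below length $a+C_2+C_0$.
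\end{proof}

To pass to other path spaces, we use a formulation that is stable under gluing. Put $\kappa_i=c_{\lfloor i/n\rfloor}$ for $i\ge0$. By \eqref{eq:subadditive} and Lemma~\ref{lem:cut},
\begin{equation}\label{eq:steps}
 \sup_i|\kappa_{i+1}-\kappa_i|<\infty,\qquad\kappa_i\longrightarrow\infty.
\end{equation}
We call a space $W$ with a continuous length function \emph{resonant} if there is a constant $C>0$ such that, for all $i$ and $a$, the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)},ref=R\arabic*]
\item\label{R1} If $a\le\kappa_i-C$, the map $H_i(W^a)\to H_i(W^{a+C})$ is zero.
\item\label{R2} If $a\ge\kappa_i+C$, the map $H_i(W,W^a)\to H_i(W,W^{a+C})$ is zero.
\end{enumerate}
This property is invariant under bounded equivalence. For $0\ne z\in H^i(W)$, put
\[
 \crit(z)=\sup\{a:z|_{W^a}=0\}.
\]

\begin{lemma}\label{lem:resonant}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
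\item Each space $P(p,q)$ is resonant.
\item If $W=U\cup V$ with $U$ and $V$ open, and if $U$, $V$ and $U\cap V$ are resonant, then $W$ is resonant.
\item If $W$ is resonant, there is a constant $C'$ with the following properties. Every class in $H_*(W^a)$ that vanishes in $W$ vanishes in $W^{a+C'}$. Every nonzero $z\in H^i(W)$ satisfies $|\crit(z)-\kappa_i|\le C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W=P(p,q)$. If $a\le\kappa_i-C_0$, then $H_i(W^a)\to H_i(W)$ is zero, so Proposition~\ref{prop:filling} gives \eqref{R1}. If $a\ge\kappa_i+C_0$, this map is onto. The boundary map then identifies $H_i(W,W^a)$ with the kernel of $H_{i-1}(W^a)\to H_{i-1}(W)$, and the same proposition gives \eqref{R2}.

(ii) Let $C$ be a constant that works for the three subspaces. Let $z\in H_i(W^a)$, with $a$ sufficiently far below $\kappa_i$. By \eqref{eq:steps}, the Mayer--Vietoris boundary of $z$ vanishes at level $a+C$. At that level, $z$ comes from $H_i(U^{a+C})\oplus H_i(V^{a+C})$. Hence it vanishes at level $a+2C$. This proves \eqref{R1}. The Mayer--Vietoris sequence of the pairs $(U,U^a)$ and $(V,V^a)$ gives \eqref{R2} in the same way.

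(iii) Suppose that $z\in H_i(W^a)$ vanishes in $W$. If $a\le\kappa_i-C$, apply \eqref{R1}. Otherwise, $a'=\max\{a,\kappa_{i+1}+C\}$ exceeds $a$ by a bounded amount. The image of $z$ in $H_i(W^{a'})$ is the boundary of a class in $H_{i+1}(W,W^{a'})$. By \eqref{R2}, it vanishes in $W^{a'+C}$.

Finally, $H_i(W^a)\to H_i(W)$ is zero for $a\le\kappa_i-C$ by \eqref{R1}, and onto for $a\ge\kappa_i+2C$ by \eqref{R2}. Dualizing gives the bound on $\crit(z)$.
\end{proof}

\subsection{The round sphere}\label{subsec:round}

In this subsection, $M$ is the unit sphere in $\R^{d+1}\oplus\R^{e+1}$, where $e=n-d$, and $\sigma=\Id\oplus(-\Id)$. The chords are
\[
 t\longmapsto\cos(k\pi t)\,x+\sin(k\pi t)\,v,\qquad(x,v)\in S^d\times S^e,\quad k\ge1.
\]
Those of length $k\pi$ form a manifold $\Lambda_k\cong S^d\times S^e$, on which
\begin{equation}\label{eq:action}
 \sigma(x,v)=(x,-v),\qquad\rho(x,v)=(-1)^k(x,v).
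\end{equation}
The normal part of the index form is a sum of $n$ copies of $\int_0^1(\dot g^2-k^2\pi^2g^2)\,dt$. Of these, $d$ have free endpoints and $e$ have fixed endpoints. Hence $\Lambda_k$ is a nondegenerate critical manifold of index
\[
 \lambda_k=kd+(k-1)e=kn-e.
\]

Put $X_k=X^{(k+1/2)\pi}$, so that $X_0$ has the homology of $N$. For every subgroup $\Gamma\subset G$, equivariant Morse--Bott theory \cite{Hingston} gives the Thom isomorphism of $H_\Gamma^*(X)$-modules
\[
 H_\Gamma^*(X_k,X_{k-1})\cong H_\Gamma^{*-\lambda_k}(\Lambda_k).
\]
Since $N$ is contractible in $M$, we have $X\simeq S^d\times S^d\times\Omega S^{n+1}$. Its Poincar\'e series is
\[
 \frac{(1+t^d)^2}{1-t^n}=(1+t^d)+\sum_{k\ge1}t^{\lambda_k}(1+t^d)(1+t^e).
\]
Thus the energy is \emph{perfect}: in ordinary cohomology, all connecting maps of the filtration $(X_k)$ vanish.

\begin{lemma}\label{lem:extension}
Let $W$ be a union of components of $X$, preserved by a subgroup $\Gamma\subset G$, and put $W_k=W\cap X_k$. Fix $k\ge1$, and let $\lambda$ be the least index of a chord in $W\setminus W_k$.
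\begin{enumerate}[label=\textup{(\roman*)}]
\item For $i<\lambda$, the restriction $H_\Gamma^i(W,W_{k-1})\to H_\Gamma^i(W_k,W_{k-1})$ is an isomorphism.
\item A class in $H_\Gamma^\lambda(W,W_{k-1})$ is zero if it vanishes on $(W_k,W_{k-1})$ and its image in ordinary cohomology vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^i(W,W_k)=0$ for $i<\lambda$. By the spectral sequence of the Borel construction, $H_\Gamma^i(W,W_k)$ vanishes for $i<\lambda$ and injects into $H^i(W,W_k)$ for $i=\lambda$. By perfectness, $H^\lambda(W,W_k)$ injects into $H^\lambda(W,W_{k-1})$. Both assertions now follow from the exact sequence of the triple $(W,W_k,W_{k-1})$.
\end{proof}

Write $H^*(BG)=\F[u,w]$, where $u$ and $w$ are the characters with kernels $\langle\sigma\rangle$ and $\langle\rho\rangle$, respectively. We apply \eqref{eq:gysin} to $\langle\sigma\rangle\subset G$. For $d\ge1$, let $h\in H_\sigma^d(X)$ be the pullback of the generator of $H^d(N)$ under the $\sigma$-invariant map $\gamma\mapsto\gamma(0)$.

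\begin{proposition}\label{prop:round}
Suppose that $d\ge1$. There are classes $\beta_k\in H_G^{\lambda_k}(X,N)$, $k\ge1$, with nonzero images in ordinary cohomology, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The classes $\res\beta_k$ generate $H_\sigma^*(X,N)$ as an $\F[w,h]$-module.
\item $\tr(h)\,\beta_k=u^d\beta_k$ for odd $k$, and $\tr(h)\,\beta_k=0$ for even $k$.
\item Multiplication by $w^{2n+2}$ is zero on $H_G^*(X,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extension}(i), the Thom class of $\Lambda_k$ extends uniquely to a class $\beta_k\in H_G^{\lambda_k}(X,X_{k-1})$. We use the same symbol for its images relative to smaller subspaces. Its image in $H^*(X,N)$ is nonzero by perfectness.

(i) The ring $H_\sigma^*(\Lambda_k)=H^*(S^d\times\RP^e)$ is generated by $h$ and $w$. Given a class in $H_\sigma^i(X,N)$, we can therefore subtract multiples of $\res\beta_1,\res\beta_2,\ldots$ so that the remainder comes from $H_\sigma^i(X,X_k)$. This group is zero for large $k$.

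(ii) Put $\chi_k=\tr(h)+ku^d\in H_G^d(X)$. By \eqref{eq:action}, $\rho$ acts on $\Lambda_k/\sigma=S^d\times\RP^e$ by $(-1)^k$ on the first factor and trivially on the second. For even $k$, the action is trivial, so the transfer vanishes on $\Lambda_k$. For odd $k$, the restriction of $\tr(h)$ is pulled back from the transfer of the generator of $H^d(S^d)$ to $\RP^d$, which is $u^d$. In both cases, $\chi_k$ vanishes on $\Lambda_k$.

Thus $\chi_k\beta_k\in H_G^{\lambda_k+d}(X,X_{k-1})$ vanishes on $(X_k,X_{k-1})$. If $d<n$, it is zero by Lemma~\ref{lem:extension}(i).

Suppose that $d=n$. By Lemma~\ref{lem:extension}(ii), it suffices to show that $\chi_k\beta_k$ vanishes in ordinary cohomology. Now $\Lambda_k=S^n\times S^0$ has two components. Let $b_k^\pm\in H^{\lambda_k}(X,X_{k-1})$ be the unique extensions of their Thom classes. The ordinary image of $\beta_k$ is $(1+\sigma^*)b_k^+$. That of $\chi_k$ is the $G$-invariant class $\chi=h+\rho^*h$.

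The class $\chi b_k^+$ vanishes on $(X_k,X_{k-1})$. It is therefore a linear combination of $b_{k+1}^+$ and $b_{k+1}^-$, which are independent by perfectness. By \eqref{eq:action}, the element $\sigma^k\rho$ preserves each component of $\Lambda_k$ and exchanges the components of $\Lambda_{k+1}$. It fixes $\chi b_k^+$, so this class is a multiple of $b_{k+1}^++b_{k+1}^-$. Hence $(1+\sigma^*)(\chi b_k^+)=0$, as required.

(iii) The group $G$ acts on the factor $S^e$ of $\Lambda_k$ through the character $w+ku$. Hence $(w+ku)^{e+1}$ vanishes on $\Lambda_k$. It also vanishes in ordinary cohomology, and $e+1\le n$. Lemma~\ref{lem:extension} therefore gives
\[
 (w+ku)^{e+1}\beta_k=0.
\]
For odd $k$, part~(ii) and the relation $u\tr(h)=0$ also give $u^{d+1}\beta_k=0$. Since $n+1=d+e+1$, we obtain
\begin{equation}\label{eq:nilpotent}
 w^{n+1}\beta_k=0\qquad(k\ge1).
\end{equation}

For even $k$, the proof of~(ii) shows that $\tr(h\res\beta_k)=0$ in $H_G^*(X,X_{k-1})$. By \eqref{eq:gysin}, there is $\beta_k'\in H_G^{\lambda_k+d}(X,X_{k-1})$ with $\res\beta_k'=h\res\beta_k$. We have
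\[
 H_G^*(\Lambda_k)=
 \begin{cases}
  H^*(\RP^d\times\RP^e),&k\text{ odd},\\
  H^*(S^d\times\RP^e)[u],&k\text{ even}.
 \end{cases}
\]
As an $\F[u,w]$-module, $H_G^*(X_k,X_{k-1})$ is thus generated by $\beta_k$ for odd $k$, and by $\beta_k$ and $\beta_k'$ for even $k$. As in~(i), it follows that $H_G^*(X,X_k)$ is generated by the classes $\beta_l$ and $\beta_l'$ with $l>k$.

For even $k$, the class $w^{e+1}\beta_k'$ comes from $H_G^*(X,X_k)$ and has degree $\lambda_{k+1}+1$. Each $\beta_l'$ with $l>k$ has degree at least $\lambda_{k+2}+d>\lambda_{k+1}+1$. So $w^{e+1}\beta_k'$ is a combination of the classes $\beta_l$ alone. By \eqref{eq:nilpotent}, $w^{2n+2}$ annihilates all the generators of $H_G^*(X,N)$.
\end{proof}

\subsection{A path space that contains its own double}\label{subsec:Y}

We return to the given $M$, $\sigma$ and $F$. We define a pair $(Y,Y_0)$, an involution $\tau$ of $Y$, and a class $h\in H^*(Y)$ of positive degree.

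If $d\ge1$, put $r=2n+2$. Let $\sigma$ act antipodally on $S^{2r-1}$, and let $\rho$ act trivially. Set
\[
 Y=(X\times S^{2r-1})/\langle\sigma\rangle,\qquad Y_0=N\times\RP^{2r-1}.
\]
Let $\tau$ be induced by $\rho$. Let $h$ be the pullback of the generator of $H^d(N)$ under $[\gamma,v]\mapsto\gamma(0)$.

If $d=0$, write $N=\{p,q\}$, and set
\[
 Y=P(p,N)=P(p,p)\sqcup P(p,q),\qquad Y_0=\{p\}.
\]
Let $\tau$ be $\rho$ on $P(p,p)$ and $\sigma$ on $P(p,q)$. It has no fixed points in $P(p,q)$. Let $h$ be the generator of $H^n(P(p,q))$, extended by zero.

In both cases, $Y$ inherits a $\tau$-invariant length function. The subspace $Y_0$ is fixed pointwise, and it is a retract of $Y$ and of each $Y^a$, $a>0$. The formula \eqref{eq:double} defines a homeomorphism
\begin{equation}\label{eq:selfsimilar}
 (Y,Y_0)\cong(\Fix(\tau),Y_0),\qquad\text{which maps }Y^a\text{ onto }\Fix(\tau)\cap Y^{2a}.
\end{equation}

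\begin{lemma}\label{lem:Yresonant}
The space $Y$ is resonant.
\end{lemma}

\begin{proof}
For $d=0$, this follows from Lemma~\ref{lem:resonant}(i) and~(ii). For $d\ge1$, consider the projection
\[
 Y\longrightarrow N\times N\times\RP^{2r-1},\qquad[\gamma,v]\longmapsto(\gamma(0),\gamma(1),[v]).
\]
Give the base a Riemannian metric, and let $U$ be a strongly convex open subset. The double cover of $\RP^{2r-1}$ is trivial over $U$. Under the geodesic contraction of $U$ to a point, the two endpoints move along paths of bounded length. Attaching these paths shows that the preimage of $U$ is boundedly equivalent to a space $P(p,q)$. It is therefore resonant.

Intersections of strongly convex sets are strongly convex. By Lemma~\ref{lem:resonant}(ii) and induction on the number of sets, the preimage of any finite union of such sets is resonant. The base is such a union.
\end{proof}

\begin{lemma}\label{lem:crossing}
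Assume \eqref{D}. Then $H^*(Y^a,Y_0)=0$ for small $a>0$, and
\begin{equation}\label{eq:morse}
 \dim H^*(Y^b,Y^a)\le\sum_{a\le\ell(x)<b}\dim C^*(x)\qquad(0<a<b),
\end{equation}
where the sum runs over chords. If $c$ is the only length of a chord in $[c,b)$, then multiplication by $h$ is zero on $H^*(Y^b,Y^c)$.
\end{lemma}

\begin{proof}
The inclusions in \eqref{M1} and \eqref{M2} are $\sigma$-equivariant, so they induce homology isomorphisms between the corresponding subspaces of $Y$. Choose disjoint contractible neighborhoods $U_x$ of the chords of length $c$, with $U_{\sigma x}=\sigma U_x$.

Suppose that $d\ge1$. By \eqref{eq:free} and excision, $H^*(Y^b,Y^c)$ is computed in the sets $U_x\times S^{2r-1}$, with one $x$ from each pair $\{x,\sigma x\}$. Each such set contributes $C^*(x)\otimes H^*(S^{2r-1})$. On it, $h$ is pulled back from $U_x$, and hence is zero.

If $d=0$, the group is computed in those $U_x$ that lie in $Y$. Each contributes $C^*(x)$, and $h$ again vanishes on it. In both cases, \eqref{eq:morse} follows from the exact sequences of triples.
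\end{proof}

Let $\cL\subset H^*(Y,Y_0)$ be the image of $\res:H_\tau^*(Y,Y_0)\to H^*(Y,Y_0)$. Let $\cK\subset\cL$ be the image of the equivariant classes that vanish on $(\Fix(\tau),Y_0)$.

\begin{proposition}\label{prop:structure}
We have $H^*(Y,Y_0)=\cL+h\cK$. For every odd $k$, the space $\cK$ contains a nonzero class of degree $\lambda_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear}, we may work on the round sphere.

Suppose that $d=0$. The chords in $Y$ of length $k\pi$ form a sphere $S^n$ of index $\lambda_k=(k-1)n$. This sphere lies in $P(p,p)$ for even $k$, and in $P(p,q)$ for odd $k$.

For even $k$, the involution $\tau$ acts trivially on the sphere. Both classes contributed by it therefore have equivariant lifts. Their degrees are less than $\lambda_{k+2}$, so these lifts extend to $P(p,p)$ by Lemma~\ref{lem:extension}(i). Hence $H^*(P(p,p),Y_0)\subset\cL$.

For odd $k$, the same lemma extends the equivariant Thom class to $P(p,q)$, where $\tau$ has no fixed points. By perfectness, $\cK$ thus contains $H^{2ln}(P(p,q))$ for all $l\ge0$. In a divided power algebra over $\F$, multiplication by $h$ maps this group onto $H^{(2l+1)n}(P(p,q))$. This proves the proposition for $d=0$.

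Suppose that $d\ge1$. Put
\[
 \cM=H_G^*(X,N),\qquad\cM(s)=H_G^*\bigl((X,N)\times S^{s-1}\bigr),
\]
where $G$ acts on $S^{s-1}$ through $w$. Since $\sigma$ acts freely on the sphere,
\[
 \cM(2r)=H_\tau^*(Y,Y_0),\qquad H_\sigma^*\bigl((X,N)\times S^{2r-1}\bigr)=H^*(Y,Y_0).
\]
The sphere bundle with fiber $S^{s-1}$ has Euler class $w^s$. For $s\ge r$, Proposition~\ref{prop:round}(iii) turns its Gysin sequence into a short exact sequence of $H_G^*(X)$-modules
\[
 0\longrightarrow\cM\xrightarrow{\ \pi^*\ }\cM(s)\xrightarrow{\ \pi_!\ }\cM\longrightarrow0.
\]
This sequence splits for $s=2r$. Indeed, the inclusion $\iota:S^{r-1}\to S^{2r-1}$ has an $H_G^*(X)$-linear pushforward $\iota_!:\cM(r)\to\cM(2r)$, which satisfies
\[
 \pi_!\iota_!=\pi_!,\qquad\iota_!\pi^*\mu=\pi^*(w^r\mu)=0\quad(\mu\in\cM).
\]
Hence $\iota_!$ descends to an $H_G^*(X)$-linear map $\theta:\cM\to\cM(2r)$ with $\pi_!\theta=\Id$.

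Let $\xi$ be one of the classes $w^i\pi^*\beta_k$ or $w^i\theta(\beta_k)$, where $i\ge0$ and $k\ge1$. By Proposition~\ref{prop:round}(i) and the $\sigma$-equivariant Gysin sequence of the sphere bundle, the classes $\res\xi$ and $h\res\xi$ span $H^*(Y,Y_0)$. Since $\pi^*$ and $\theta$ are $H_G^*(X)$-linear, Proposition~\ref{prop:round}(ii) holds with $\xi$ in place of $\beta_k$.

For even $k$, this gives $\tr(h\res\xi)=0$. Thus $h\res\xi\in\cL$ by \eqref{eq:gysin}. For odd $k$, it gives $u^{d+1}\xi=0$. The equivariant cohomology of $(\Fix(\tau),Y_0)$ has no $u$-torsion, so $\res\xi\in\cK$. This proves the first assertion.

Finally, $\res\pi^*\beta_k\ne0$, because its restriction to $(X,N)\times\{\mathrm{pt}\}$ is the ordinary image of $\beta_k$.
\end{proof}

\subsection{The doubling inequality}

Assume \eqref{D}. By Lemma~\ref{lem:crossing}, the groups $H^*(Y^a,Y_0)$ have finite total dimension. For $a>0$, put
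\[
 T(a)=\dim\coker\bigl(H^*(Y,Y_0)\to H^*(Y^a,Y_0)\bigr).
\]
Since $Y_0$ is a retract, $T(a)$ is also the dimension of the kernel of $H_*(Y^a)\to H_*(Y)$. By Lemmas~\ref{lem:Yresonant} and~\ref{lem:resonant}(iii), this kernel lies in the image of the boundary map from $H_*(Y^{a+C},Y^a)$, for a constant $C$ independent of $a$. Thus \eqref{eq:morse} gives
\begin{equation}\label{eq:Tbound}
 T(a)\le\sum_{a\le\ell(x)<a+C}\dim C^*(x).
\end{equation}
For the length $c$ of a chord, let $c^+$ denote the next larger length of a chord.

\begin{proposition}\label{prop:doubling}
Assume \eqref{D}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T(2a)\ge T(a)$ for all $a>0$.
\item There is $L_0>0$ such that every interval of length $L_0$ in $(0,\infty)$ contains the length $c$ of a chord for which
\[
 T(b)>T(b/2)\qquad(c<b\le c^+).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu(a)$ be the dimension of the image of $H^*(Y,Y_0)$ in $H^*(Y^a,Y_0)$, and let $\cK_a$ be the image of $\cK$. We first prove
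\begin{equation}\label{eq:doubling}
 T(2a)\ge T(a)+\dim\ker\bigl(h|_{\cK_{2a}}\bigr),
\end{equation}
which implies~(i).

Put $\mathcal H=H_\tau^*(Y^{2a},Y_0)$. By \eqref{eq:gysin}, there is an exact sequence
\[
 0\longrightarrow\mathcal H/u\mathcal H\longrightarrow H^*(Y^{2a},Y_0)\longrightarrow\ker(u|_{\mathcal H})\longrightarrow0.
\]
Hence $\mathcal H$ is a finitely generated graded $\F[u]$-module. Suppose that it has rank $s$, and that its torsion submodule $\mathcal T$ is a sum of $t$ nonzero cyclic modules. Then
\begin{equation}\label{eq:rank}
 \dim H^*(Y^{2a},Y_0)=s+2t.
\end{equation}

In the definition of $Y^{2a}$, replace the path space by a polygon model with a large even number of edges. This gives a finite-dimensional manifold with a smooth involution. By \eqref{eq:selfsimilar}, its fixed set is the corresponding model for $Y^a$. The replacement changes neither ordinary nor equivariant cohomology. By \eqref{eq:localization}, the restriction map
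\[
 \mathcal H\longrightarrow H^*(Y^a,Y_0)[u]
\]
therefore has kernel $\mathcal T$, and $s=\dim H^*(Y^a,Y_0)$.

Let $\mathcal G\subset\mathcal H$ be the image of $H_\tau^*(Y,Y_0)$. The restriction of a global class to the fixed set of $Y^{2a}$ factors through
\[
 H_\tau^*(\Fix(\tau),Y_0)=H^*(Y,Y_0)[u].
\]
So $\mathcal G$ has rank at most $\nu(a)$. The module $(\mathcal G+\mathcal T)/\mathcal T$ is free, and hence $\mathcal G+\mathcal T$ is generated by at most $\nu(a)+t$ elements. Consequently, the image of $\cL$ in $H^*(Y^{2a},Y_0)$ has dimension at most $\nu(a)+t$.

The space $\cK_{2a}$ lies in the image of $\mathcal T$, so $\dim\cK_{2a}\le t$. Proposition~\ref{prop:structure} now gives
\[
 \nu(2a)\le\nu(a)+t+\dim(h\cK_{2a})
 \le\nu(a)+2t-\dim\ker\bigl(h|_{\cK_{2a}}\bigr).
\]
Subtracting this from \eqref{eq:rank} proves \eqref{eq:doubling}.

For~(ii), let $z\in\cK$ be nonzero and homogeneous, and put $c=\crit(z)$. Since $Y_0$ is a retract, it does not matter whether the restrictions of $z$ are taken in absolute or relative cohomology. Every cycle in $Y^c$ lies in a smaller sublevel, so $z$ vanishes on $Y^c$. It does not vanish on $Y^b$ for any $b>c$. By Lemma~\ref{lem:crossing}, $c$ is positive and is the length of a chord.

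Let $c<b\le c^+$. The restriction of $z$ to $Y^b$ comes from $H^*(Y^b,Y^c)$, so $h$ annihilates it by Lemma~\ref{lem:crossing}. It is a nonzero element of $\cK_b$. Hence \eqref{eq:doubling} gives $T(b)>T(b/2)$.

By Proposition~\ref{prop:structure}, such classes $z$ exist in an arithmetic progression of degrees. By Lemma~\ref{lem:resonant}(iii) and \eqref{eq:steps}, their levels $\crit(z)$ tend to infinity with bounded steps. These levels therefore meet every sufficiently long interval in $(0,\infty)$.
\end{proof}

\section{Proofs of the main results}

We first reduce both theorems to the simply connected case. Lift $F$ to the universal cover, and choose a lift $\tilde\sigma$ of $\sigma$ that has a fixed point. Then $\tilde\sigma^2$ is a deck transformation with a fixed point, so $\tilde\sigma$ is a nontrivial isometric involution.

Every prime $\tilde\sigma$-brake geodesic covers a prime $\sigma$-brake geodesic $c$. It is at least as long as $c$, and it is strongly nondegenerate if $c$ is. At most $|\pi_1(M)|$ geometrically distinct prime closed geodesics lie over each $c$. Both conclusions thus descend from the cover, and we may assume that $M$ is simply connected.

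\subsection{Proof of Theorem~\ref*{thm:main}}

Suppose that there are only finitely many geometrically distinct prime brake geodesics. By Section~\ref{subsec:paths}, every chord is an iterate of one of finitely many prime chords. Hence \eqref{D} holds, and the number of chords with length in $[a,a+C)$ is bounded independently of $a$. By Lemma~\ref{lem:GM} and \eqref{eq:Tbound}, the function $T$ is bounded.

Since $T$ takes integer values, it attains its maximum at some $a_0>0$. By \eqref{D} and \eqref{eq:morse}, it is constant on an interval $I=(a_0-\varepsilon,a_0]$. Proposition~\ref{prop:doubling}(i) shows that $T$ equals its maximum on $2^jI$ for all $j\ge0$. Therefore
\[
 T(b)=T(b/2)\qquad(b\in2^jI,\ j\ge1).
\]
The intervals $2^jI$ become arbitrarily long. This contradicts Proposition~\ref{prop:doubling}(ii).\qed

\subsection{Proof of Theorem~\ref*{thm:growth}}

Suppose that the sum is finite. Let $\ell_1,\ell_2,\ldots$ be the lengths of the prime chords, so that $\Sigma=\sum_i1/\ell_i<\infty$. At most $\Sigma L$ chords have length at most $L$. In particular, \eqref{D} holds. By Lemma~\ref{lem:GM} and \eqref{eq:Tbound},
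\[
 \int_0^LT(a)\,da\le C\Sigma\,(L+C).
\]
The averages $A_j=2^{-j}\int_{2^j}^{2^{j+1}}T(a)\,da$ are therefore bounded.

Put $Z=\{b>0:T(b)>T(b/2)\}$. By Proposition~\ref{prop:doubling}(i),
\[
 A_j-A_{j-1}=2^{-j}\int_{2^j}^{2^{j+1}}\bigl(T(b)-T(b/2)\bigr)\,db
 \ge2^{-j}\bigl|Z\cap[2^j,2^{j+1}]\bigr|,
\]
where $|\cdot|$ denotes Lebesgue measure. The right side thus tends to zero, and hence
\begin{equation}\label{eq:density}
 |Z\cap[0,L]|=o(L).
\end{equation}

For a discrete subset of $(0,\infty)$, we measure density by the number of its points in $[0,L]$, divided by $L$. By Proposition~\ref{prop:doubling}(ii), the lengths $c$ of chords with $(c,c^+]\subset Z$ have lower density at least some $\delta>0$. We claim that, for small $\varepsilon>0$, the lengths $c$ with $c^+-c<\varepsilon$ have upper density at most $\delta/2$.

Choose $s$ with $\sum_{i>s}1/\ell_i<\delta/8$. The lengths $c$ for which $c$ or $c^+$ is a multiple of some $\ell_i$ with $i>s$ have upper density at most $\delta/4$. Let $\varepsilon<\min_i\ell_i$. Every other length with $c^+-c<\varepsilon$ has the form $c=k\ell_i$, where
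\[
 0<\dist(k\ell_i,\ell_l\Z)<\varepsilon\qquad\text{for some }i,l\le s.
\]
If $\ell_i/\ell_l$ is rational, no such $k$ exists for small $\varepsilon$. If it is irrational, these $k$ have density at most $2\varepsilon/\ell_l$ by equidistribution. There are finitely many pairs $(i,l)$, so the claim follows.

The intervals $(c,c^+]$ are pairwise disjoint. We obtain
\[
 \liminf_{L\to\infty}\frac{|Z\cap[0,L]|}{L}\ge\frac{\varepsilon\delta}2>0,
\]
contrary to \eqref{eq:density}.\qed

\end{document}
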